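# Ballistic transport: The limiting Bohm trajectories and their speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bohm trajectories of electrons passing a thin constriction in a quantum wire are determined, with proofs, in the limit of large wave number $k$. On both sides of the constriction the exact stream lines converge to explicit polygons at the sharp rate $k^{-1/2}$, and convergence persists over any distance $o(k)$. Downstream, the inclined segments are travelled at the classical speed. Upstream, for all but countably many angles of incidence, quantum vortices slow the electron by an explicit factor between 2.2 and 3, which survives the limit.

---

An electron in a clean quantum wire is commonly pictured as a ball bouncing between the walls. Wu and Sprung [1] tested this picture with Bohm trajectories in a wire with a thin constriction. They obtained the bouncing pattern downstream from an approximate wavefunction, without an error estimate. Upstream they found a lattice of vortices, and concluded with the help of computed orbits that the trajectories there mirror the downstream ones on average. We take up the problem for the exact wavefunction and any finite number of slits. We prove that the mirror symmetry holds for the paths, and find the accuracy and the range of the approximation. We then prove that the symmetry fails for the motion along the paths.

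Take a hard-walled wire $0<y<\pi$, with energy $k^2$ in units $\hbar^2/2m^*=1$. At $x=0$ stands a hard screen, made of finitely many segments of positive length, which leaves a total width $a$ open, $0<a<\pi$. The model of [1] has the single opening $0<y<a$. Mode $n$ is incident from the left. Put

$$\alpha_m=\sqrt{k^2-m^2},\qquad n=k\sin\theta,\qquad \alpha=\alpha_n=k\cos\theta,\qquad \tau=\tan\theta ,$$

where $\alpha_m$ is nonnegative or positive imaginary. We assume $2\delta\le\sin\theta\le1-2\delta$ for a fixed $\delta>0$, and take $k$ large. Constants $C$ depend only on $\delta$ and the screen unless stated otherwise. In particular, $k$ may lie on a mode threshold.

Continue the wavefunction to be odd and $2\pi$-periodic in $y$. Let $b(y)$ be the even periodic function equal to 1 in the openings and 0 on the screen. We write $v=\sum v_me^{imy}$, $(v,w)=\sum v_m\bar w_m$ and $\langle s\rangle=1+|s|$, so that $|b_j|\le C/\langle j\rangle$. With $\phi=e^{iny}-e^{-iny}$, the scattering state is

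$$\Psi=\sum_m u_me^{imy+i\alpha_m|x|}+\mathbf 1_{x<0}\,2i\sin(\alpha x)\,\phi(y). \tag{1}$$

Local finiteness of the energy puts $u$ in the space $\mathcal V$ of $H^{1/2}$ functions that vanish on the screen. Matching $\partial_x\Psi$ in the openings gives

$$(\Lambda u,v)=\alpha(\phi,v)\quad\text{for all }v\in\mathcal V,\qquad (\Lambda u)_m=\alpha_mu_m . \tag{2}$$

We control this equation by the Fourier coercivity method used for screens in free space by Ha-Duong and by Chandler-Wilde and Hewett [2]. Define

$$\omega_m=(|k^2-m^2|+k)^{1/2},\qquad \|v\|_\pm^2=\sum_m\omega_m^{\pm1}|v_m|^2 .$$

Up to constant factors, $\omega_m^2$ equals $k\langle|m|-k\rangle$ for $|m|\le2k$ and $m^2$ beyond. Hence $\sum_{|m|\le2k}\omega_m^{-1}\le C$, and

$$|v_l|\le C\min(1,k/|l|)\ \text{ for all }l\quad\Longrightarrow\quad\|v\|_-\le C. \tag{3}$$

We have $|\alpha_m|\ge\omega_m/\sqrt3$, except possibly for one pair $\pm m_0$ with $|m_0-k|<1/2$. Split $v\in\mathcal V$ as $v'+v''$, where $v'$ contains that pair. On a segment $S$ of the screen $v'=-v''$, while direct integration gives $\int_S|v'|^2\ge(|S|-1/m_0)(v',v')$. Thus $(v',v')\le C(v'',v'')$. Since $\omega_{m_0}\le C\omega_m$ for all $m$, also $\|v'\|_+\le C\|v''\|_+$. Therefore

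$$\mathrm{Re}\,[e^{-i\pi/4}(\Lambda v,v)]=2^{-1/2}\sum_m|\alpha_m||v_m|^2\ge C^{-1}\|v\|_+^2 . \tag{4}$$

By the Lax–Milgram theorem, Eq. (2) has a unique solution, which is odd by symmetry.

We next compare $u$ with $b\phi$. Let $\zeta(y)=\min(1,k\,\mathrm{dist}(y,\text{screen}))$. Integration by parts and $\int|b-\zeta|\le C/k$ give

$$|\zeta_j|\le C\min(\langle j\rangle^{-1},k/j^2),\qquad |b_j-\zeta_j|\le C\min(1/k,1/|j|). \tag{5}$$

Call $m$ *central* if $\big||m|-n\big|\le\delta k$, and for such $m$ put $z^{(m)}=\zeta e^{imy}\in\mathcal V$. For central $m$ and any $l$,

$$|\alpha_l-\alpha_m|=\frac{|l^2-m^2|}{|\alpha_l+\alpha_m|}\le C|l-m| .$$

So $(\Lambda-\alpha_m)z^{(m)}$ and $\alpha_m(b-\zeta)e^{imy}$ both satisfy the hypothesis of (3). The same is then true of $s=\alpha b\phi-\Lambda(\zeta\phi)$.

The difference $\chi=u-\zeta\phi$ obeys $(\Lambda\chi,v)=(s,v)$ on $\mathcal V$, and (4) gives $\|\chi\|_+\le C$. Since $\chi$ vanishes on the screen, we also have, for central $m$,

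$$\alpha_m\chi_m=\big(\chi,\alpha_m(b-\zeta)e^{imy}\big)+\big((\alpha_m-\Lambda)\chi,z^{(m)}\big)+\big(s,z^{(m)}\big).$$

The first two terms are bounded, by (3) and the Schwarz inequality. The last is at most $C\sum|\zeta_j|\le C\ln k$.

Now introduce the envelope

$$f(x,y)=\sum_{|j|\le\delta k}b_j\,e^{ijy+i(\alpha_{n+j}-\alpha)|x|}, \tag{6}$$

and put $r=u-[e^{iny}f(0,y)-e^{-iny}f(0,-y)]$. The bounds on $\chi$, together with (5), give

$$\|r\|_+\le C,\qquad \sum_{|m|\le2k}|r_m|\le C,\qquad |r_m|\le\frac{C\ln k}{k}\quad(m\text{ central}). \tag{7}$$

Equation (1) becomes $\Psi=\Psi_0+\Psi_r$. Here $\Psi_r=\sum r_me^{imy+i\alpha_m|x|}$ and $\Psi_0=g(x,y)-g(x,-y)$, with

$$g=\begin{cases}e^{iny}e^{i\alpha x}f,&x\ge0,\\ e^{iny}\,[\,e^{i\alpha x}-e^{-i\alpha x}(1-f)\,],&x\le0.\end{cases} \tag{8}$$

Our interest is in the orbits which this wavefunction guides. In Bohm's theory [3] the electron has velocity $\mathbf J/\rho$, where $\rho=|\Psi|^2$ and $\mathbf J=k^{-1}\mathrm{Im}(\bar\Psi\nabla\Psi)$. The unit of time is chosen so that the classical speed is 1.

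Convergence to classical orbits has been proved for narrow wave packets by Dürr and Römer [4], and for a single WKB wave before the first caustic by Figalli, Klein, Markowich and Sparber [5]. For several interfering waves, Ref. [5], building on [6], finds the limiting distribution of positions and velocities. It also shows that the orbits in general do not become classical, but does not determine their limit. In the wire several waves interfere, the nodes become dense, and the edges of the screen diffract.

We use the familiar fact that a steady planar flow has a stream function. Testing the wave equation with $\bar\Psi$ times a real test function shows that $\nabla\cdot\mathbf J=0$, across the screen as well. Thus

$$\mathbf J=\cos\theta\,(\partial_yF_k,-\partial_xF_k),\qquad F_k(x,y)=\frac1\alpha\int_0^y\mathrm{Im}(\bar\Psi\,\partial_x\Psi)\,dy' . \tag{9}$$

The function $F_k$ is smooth off the screen and, as shown below, continuous everywhere. It is constant on each wall and on each segment of the screen. We call its value $c$ on a stream line the *label* of that line. Lebesgue measure in $c$ is the distribution of electrons according to flux.

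By Sard's theorem, almost every level set consists of smooth curves that avoid the nodes and the screen. We call such a curve *transmitted* if it runs from $x=-\infty$ to $x=+\infty$. Almost every label between 0 and the total flux has a transmitted line. Indeed, the signed crossings of the level set with a generic cross section add up to one, and closed or returning curves contribute zero.

**Result I.** *Uniformly over the whole infinite wire,*

$$F_k(x,y)=\int_{-y}^yN(x,y')\,dy'+O\!\left(\frac{\ln^3k}{k}\right),\qquad N=\begin{cases}|f|^2,&x\ge0,\\ 1-|1-f|^2,&x<0.\end{cases} \tag{10}$$

To prove this we repeatedly use the elementary bound

$$\Big|\int_0^y\bar v\,w\,dy'\Big|\le C\sum_{l,m}\frac{|v_l||w_m|}{\langle l-m\rangle}. \tag{11}$$

First let $|x|\ge x_k=4k^{-1}\ln k$. The modes $|m|>2k$ are damped by at least $e^{-|mx|/2}$. They contribute $O(k^{-3})$ to $\Psi$ and to $k^{-1}\partial_x\Psi$, and may be dropped. Three kinds of terms remain in (9).

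For the term quadratic in $\Psi_r$, put $p_m=\omega_m^{1/2}|r_m|$. When $|l|,|m|\le2k$ we have $\omega_m^2/\omega_l^2\le C(1+\langle l-m\rangle/\langle|l|-k\rangle)$. This term is therefore at most

$$\frac Ck\sum_{|l|,|m|\le2k}p_lp_m\left[\frac1{\langle l-m\rangle}+\frac1{\langle|l|-k\rangle^{1/4}\langle l-m\rangle^{3/4}}\right]\le\frac{C\ln k}{k}.$$

We used $\sum p_m^2\le C$ and the inequalities of Young and Hölder, taking the three kernel factors in $\ell^1$, $\ell^4$ and $\ell^{4/3}$ respectively.

For the mixed terms, note that $\Psi_0$ and $k^{-1}\partial_x\Psi_0$ contain only central modes, with coefficients at most $C/\langle|m|-n\rangle$. By (7) and (11) these terms are bounded by

$$C\ln k\sum_{|l|\le2k}\frac{|r_l|}{\langle|l|-n\rangle}\le\frac{C\ln^3k}{k}.$$

In the term quadratic in $\Psi_0$, the derivative $\partial_xf$ has bounded coefficients and contributes $O(k^{-1}\ln^2k)$. So do the products of $g(x,y)$ with $g(x,-y)$, whose frequencies differ by at least $2\delta k$. By (8), what is left of the integrand is exactly $N(x,y')+N(x,-y')$. This proves (10) for $|x|\ge x_k$.

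The layer $|x|<x_k$ contains the singular tips of the screen. Write $\Psi=P_1+iP_2$ with $P_1,P_2$ real. Then

$$\nabla^2(\alpha F_k)=-2(\partial_xP_1\,\partial_yP_2-\partial_yP_1\,\partial_xP_2).$$

Wente's inequality [7] states that, for $P_1,P_2\in H^1$, the solution of this equation on a disc with zero boundary values is continuous and bounded by $C\|\nabla P_1\|_{L^2}\|\nabla P_2\|_{L^2}$. Apply it on a disc of radius $2/k$, and bound the harmonic remainder by the Poincaré and mean value inequalities. On the concentric disc of radius $1/k$, the oscillation of $\alpha F_k$ is then at most

$$C\int_{\text{disc}}\big(|\nabla\Psi|^2+k^2|\Psi|^2\big)\le C\ln^2k .$$

For the last step, the modes $|m|\le2k$ sum to $O(\ln k)$ with gradient $O(k\ln k)$, and the other modes have total energy at most $C\|r\|_+^2$. A chain of $O(\ln k)$ discs crosses the layer, so $F_k$ changes there by $O(k^{-1}\ln^3k)$. By (11), the integral in (10) has $x$-derivative $O(\ln^2k)$ on either side, and so changes by no more. This completes the proof.

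The bouncing pattern is contained in Eq. (10). Let $B(s)=\int_0^sb$, and define

$$F(x,y)=B(y+\tau x)+B(y-\tau x). \tag{12}$$

The derivative $\partial_yF=b(y+\tau x)+b(y-\tau x)$ is 0 in the shadows, 1 in a single beam, and 2 where beams overlap. We call the lines on which one of these two terms jumps *beam edges*.

Let $Z$ consist of $0$, $2a$, and those numbers between them which are sums of two values taken by $B$ on the screen. This is a finite set. For $c\in(0,2a)\setminus Z$, the equation $F=c$ defines a polygon $y=Y_c(x)$, even in $x$. It has slope $\pm\tau$ in a single beam and is horizontal in an overlap.

For the constriction of [1], $Z=\{0,2a\}$. The polygon with $c=2y_0$ stays at height $y_0$ for $|x|\le(a-y_0)/\tau$. It then rises by $\pi-a$, stays level for a length $2y_0/\tau$, and descends again, with period $2\pi/\tau$.

**Result II.** *For all $x$ and $y$,*

$$|F_k-F|\le\epsilon_k(x)=C\left(\sqrt{|x|/k}+k^{-1}\ln^3k\right). \tag{13}$$

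*If $c\in(0,2a)$ and $\mathrm{dist}(c,Z)>\epsilon_k(x)$, every point $(x,y)$ of every stream line with label $c$ satisfies $|y-Y_c(x)|\le\epsilon_k(x)$.*

*The rate is sharp. For fixed $\theta$ and $c\notin Z$, at each corner of the polygon,*

$$|F_k-c|=(1+o(1))\sqrt{\frac{|x|}{4\pi k\cos^3\theta}}\,, \tag{14}$$

*and the vertical distance from the corner to the stream line is of exact order $k^{-1/2}$.*

To see this, put $\sigma=|x|/(2k\cos^3\theta)$. For $|j|\le\delta k$, Taylor's formula gives

$$(\alpha_{n+j}-\alpha)|x|=-j\tau|x|-\sigma j^2+O(|x||j|^3/k^2). \tag{15}$$

Let $\beta(y)=b(y-\tau|x|)$ and $q=f-\beta$. Then $q_0=0$ and

$$|q_j|\le C\,\frac{\min(1,\sigma j^2)+\mathbf 1_{|j|>\delta k}}{|j|}. \tag{16}$$

We have $F=\int_{-y}^y\beta$. Because $\beta^2=\beta$,

$$N-\beta=\begin{cases}2\beta\,\mathrm{Re}\,q+|q|^2,&x\ge0,\\ 2(1-\beta)\,\mathrm{Re}\,q-|q|^2,&x<0.\end{cases} \tag{17}$$

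The restrictions of $\beta$ and $1-\beta$ to $(-y,y)$ have Fourier coefficients $O(1/|j|)$. The integral of (17) is thus at most

$$C\sum_{j\ne0}\big(|q_j|/|j|+|q_j|^2\big)\le C(\sqrt\sigma+1/k),$$

and (13) follows from (10). If $F_k(x,y)=c$, then $F$ stays within $\epsilon_k(x)$ of $c$ between $y$ and $Y_c(x)$. That interval meets no shadow, so $\partial_yF\ge1$ on it. This gives the bound on $|y-Y_c(x)|$.

For sharpness we evaluate the Fresnel diffraction at a beam edge. Fix $x\ne0$, let $\beta$ have jumps $\varepsilon_i=\pm1$ at the points $y_i$, and set

$$Q(y)=\sum_{j\ne0}\frac{e^{-i\sigma j^2}-1}{2\pi ij}\,e^{ijy},\qquad R(y)=\sum_{j\ne0}\frac{1-\cos\sigma j^2}{2\pi j^2}\,e^{ijy}.$$

By (15), the coefficients of $q-\sum_i\varepsilon_iQ(y-y_i)$ are $O(\min(1,|j|^3/k^2)/|j|)$. Replacing $q$ by this sum therefore changes the integral of (17) by $O(k^{-7/12})=o(\sqrt\sigma)$. The function $Q$ is odd, $R'=\mathrm{Re}\,Q$, and

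$$\kappa\equiv R(0)=\int_0^\pi|Q|^2dy\sim\frac{\sqrt\sigma}{2\pi}\int_{-\infty}^\infty\frac{1-\cos s^2}{s^2}\,ds=\sqrt{\frac\sigma{2\pi}} .$$

Both functions are concentrated near $y=0$. Their coefficients have the form $\sqrt\sigma\,G_1(\sqrt\sigma j)$ and $\sigma G_2(\sqrt\sigma j)$, with $G_p$ continuous and $|G_p(s)|\le C\langle s\rangle^{-p}$. Multiplication by $1-e^{iy}$ replaces the coefficients by their first differences. Dominated convergence then shows that $\int|Q|^2$ and $\sup|R|$ are $o(\sqrt\sigma)$ outside any fixed neighbourhood of $0$ modulo $2\pi$.

Up to $o(\sqrt\sigma)$, each side of a jump thus contributes $\kappa$ to $\int|q|^2$. It contributes $+\kappa$ to $\int\mathrm{Re}\,q$ if $\beta=0$ on that side, and $-\kappa$ if $\beta=1$. In either line of (17) the two sides give $+\kappa$ and $-\kappa$. A jump inside $(-y,y)$ therefore contributes nothing, and a jump at an end point contributes $\pm\kappa$. A corner lies on exactly one beam edge, since two would force $c\in Z$. This proves (14).

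Finally, split the series for $q$ at $|j|=M/\sqrt\sigma$. By (16), the low part is bounded by a constant $C_M$, and the high part has squared $L^2$ norm at most $C\sqrt\sigma/M+C/k$. Over a vertical distance $\ell$, then, $F_k$ changes by at most $C_M'\ell+C\sqrt\sigma/M+o(\sqrt\sigma)$. Taking $M$ large, we see that making up the difference (14) needs $\ell$ of order at least $\sqrt\sigma$. Result II is proved.

So far the two sides of the screen have behaved alike. We now turn to the upstream vortices and to the time which the electron spends among them. Let $\Psi_{\rm cl}$ be $\Psi_0$ with $f$ replaced by $\beta$. In a single beam downstream it is one plane wave, and in an overlap on either side it is the incident mode. In both cases $\dot x=\cos\theta$.

In a single beam upstream three waves are present. Put $\xi=2\alpha x$ and $\eta=2ny$. Up to a sign and a reflection in $y$, Eq. (8) gives

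$$\Psi_{\rm cl}=e^{i(\xi+\eta)/2}-2\cos\frac{\xi-\eta}2 . \tag{18}$$

Its density and current are

$$\rho_0=3+2\cos(\xi-\eta)-2\cos\xi-2\cos\eta ,$$

$$\mathbf J_0=\big(\cos\theta\,(1-2\cos\eta),\ \sin\theta\,(1-2\cos\xi)\big).$$

The stream lines are the level curves of

$$H=\gamma(\eta)-\lambda\gamma(\xi),\qquad \gamma(s)=s-2\sin s+\sqrt3-\frac\pi3,\qquad\lambda=\tan^2\theta . \tag{19}$$

Vortex lattices of three plane waves are well known in optics [8]. Arnold [9] showed that the flow of a generic linear-plus-periodic Hamiltonian splits into traps and an ergodic component. For (19) we can exhibit this splitting directly.

Exchanging $\xi$ and $\eta$ preserves $\rho_0$ and turns the level curves for $\lambda$ into those for $1/\lambda$, so we may suppose $\lambda\le1$. Each $2\pi\times2\pi$ cell contains two extrema of $H$, at $\pm(-\pi/3,\pi/3)$, which are the nodes. The other critical points are two saddles, at $\pm(\pi/3,\pi/3)$. Define

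$$D=\{(\xi,\eta):\ \xi<\pi/3,\ \ \eta>-\pi/3,\ \ \gamma(\eta)<\lambda\gamma(\xi)\}. \tag{20}$$

The function $\gamma$ has a double zero at $\pi/3$, a local maximum at $-\pi/3$, and only one other zero, which lies in $(-3\pi/4,-\pi/3)$. Also $\gamma(s)>\gamma(-\pi/3)$ for $s\ge3\pi/4$. It follows that every nonempty vertical section of $D$ is an interval containing $\eta=\pi/3$, that $H=0$ on $\partial D$, and that

$$D\subset(-3\pi/4,\pi/3)\times(-\pi/3,3\pi/4). \tag{21}$$

Thus $D$ is connected and, up to a null set, filled with closed orbits. It contains the node $(-\pi/3,\pi/3)$ and has the saddle $(\pi/3,\pi/3)$ on its boundary. It is disjoint from $-D$, on which $H>0$. We call $D$, $-D$ and their periodic translates the *traps*, and write $\mathcal O$ for the region outside their closures.

There is no closed orbit in $\mathcal O$ on a regular level of $H$. Such an orbit would enclose whole traps only, hence equally many extrema and saddles, whereas a closed orbit must enclose total index one.

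Moreover, each regular level $H=h$ has exactly one component which is not closed. To see this, note that $\gamma$ takes each value in $\gamma(\pi)+2\pi\mathbb Z$ exactly once, with nonzero derivative. A vertical line on which $h+\lambda\gamma(\xi)$ has such a value meets the level set in a single point, transversally. These lines occur arbitrarily far out in both directions. Between two of them the level set is a compact one-dimensional manifold with two end points, so it consists of one arc and closed loops.

Apart from a null set, $\mathcal O$ is therefore made of one orbit for each $h$. The velocity is bounded on $\mathcal O$, and the flow preserves $\rho_0\,d\xi\,d\eta$. By Birkhoff's theorem on the torus, the long-time mean velocity exists almost everywhere. It is a measurable function of $h$, and translation by a cell shows that it has the periods $2\pi$ and $2\pi\lambda$. If $\lambda$ is irrational, it is constant almost everywhere.

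As usual in measure-preserving transport (compare [10]), this constant is the current divided by the accessible probability, $\int_{\mathcal O}\mathbf J_0/\int_{\mathcal O}\rho_0$, taken over one cell. The integral of $\mathbf J_0$ over a trap vanishes, because $H$ is constant on its boundary. The cell averages of $\mathbf J_0$ and $\rho_0$ are $(\cos\theta,\sin\theta)$ and 3. The mean velocity is consequently

$$\frac{(\cos\theta,\sin\theta)}{\mu(\theta)},\qquad \mu(\theta)=3-\frac1{2\pi^2}\iint_D\rho_0\,d\xi\,d\eta , \tag{22}$$

where $D$ is taken with $\lambda=\min(\tan^2\theta,\cot^2\theta)$. The integral of $\rho_0$ over the rectangle (21) is

$$3\left(\frac{13\pi}{12}\right)^2+1+\sqrt6-\sqrt2-\frac{13\pi}6\big(\sqrt2+\sqrt3\big)<15.4 .$$

Hence

$$2.2<\mu(\theta)<3 . \tag{23}$$

An exact orbit passes a number of saddles proportional to $k$, and it need not stay near any one orbit of (18) on the scale of a cell. Nevertheless it has the same mean speed. Put $V=\cos\theta/\mu(\theta)$ in the single beams upstream, and $V=\cos\theta$ in the single beams downstream and in all overlaps. Define a motion $X_c(t)$ along the polygon by

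$$\Theta_c(X_c(t))=t,\qquad \Theta_c(x)=\int_0^x\frac{dx'}{V(x',Y_c(x'))}. \tag{24}$$

**Result III.** *Let $k\to\infty$ and $n/k\to\sin\theta$, with $\tan^2\theta$ irrational. On each transmitted line, set $t=0$ at any crossing of $x=0$. Then for every $T$,*

$$\sup_{|t|\le T}\Big|\big(x(t),y(t)\big)-\big(X_c(t),Y_c(X_c(t))\big)\Big|\longrightarrow0$$

*in measure with respect to the label $c\in(0,2a)$, uniformly in the choice of line and of crossing.*

It suffices to treat labels in a compact set $K$ disjoint from $Z$. Put $L=T+1$; constants may now depend on $K$ and $L$. Let $\Omega$ be the part of $|x|\le L$ where $F$, taken at the limiting angle, lies in a fixed compact neighbourhood of $K$ disjoint from $Z$. By Result II, for large $k$ the lines with $c\in K$ remain in $\Omega$ while $|x|\le L$. Equations (7) and (16) give

$$\int_{|x|\le L+1}|\Psi-\Psi_{\rm cl}|^2\to0,\qquad\int_{|x|\le L+1}|\nabla\Psi|^2\le Ck^2 . \tag{25}$$

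Fix a small $\varepsilon>0$, and let $\Delta=T_0/k$, with $T_0$ to be chosen. Call a point of $\Omega$ *good* if it is farther than $\varepsilon$ from the beam edges and from $x=0$, and if the exact orbit starting there either is closed or satisfies

$$|x(\Delta)-x(0)-V\Delta|\le\varepsilon\Delta . \tag{26}$$

Call the other points of $\Omega$ *bad*. We claim that, for suitable $T_0$,

$$\limsup_{k\to\infty}\int_{\rm bad}\rho\,dx\,dy\le C\varepsilon . \tag{27}$$

The beam edges and the line $x=0$ cut $\Omega$ into finitely many pieces. In each piece $\Psi_{\rm cl}$ is a fixed periodic function of $(\xi,\eta)$. We have shown that almost every point lies on an orbit of this function which either is regular and closed, or has mean horizontal velocity $V$. Choose $T_0$ and a compact subset of the cell, omitting a fraction less than $\varepsilon$ of its area, as follows. It is the union of a compact set of points on regular closed orbits, and a compact set of points whose orbits avoid the nodes and satisfy (26) with $\varepsilon/2$.

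In the variables $(\xi,\eta,kt)$, the equations of motion depend on $k$ only through the angle. Regular closed level curves persist under small perturbations, and orbits depend continuously on the field over the fixed time $T_0$. By compactness, there are $R_0$ and $\delta_0>0$ with the following property. For large $k$, a point of the chosen subset, farther than $\varepsilon$ from the cuts, is good whenever $\Psi-\Psi_{\rm cl}$ has $C^2$ norm below $\delta_0$ on the $(\xi,\eta)$-disc of radius $R_0$ about it.

This difference solves a uniformly elliptic equation with constant coefficients. Its $C^2$ norm on the disc is therefore bounded by a constant times its $L^2$ norm on the disc of radius $R_0+1$. Square this bound, integrate over the centres, and use (25): the centres where the norm reaches $\delta_0$ have area tending to zero. The bad set thus has area at most $C\varepsilon+o(1)$. Since $\Psi_{\rm cl}$ is bounded and $\rho-|\Psi_{\rm cl}|^2\to0$ in $L^1$, the claim (27) follows.

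Next we pass from areas to times. By (9) and the coarea formula, for any function $G\ge0$,

$$\frac\alpha k\int dc\int_{F_k=c}G\,dt=\int G\rho\,dx\,dy .$$

Apply this to the indicator of the bad set, and to $\dot x^2\le|\nabla\Psi|^2/(k^2\rho)$ on $|x|\le L$. By (25), (27) and Markov's inequality, outside a set of labels of measure $C\varepsilon^{1/4}$ we have

$$\text{time spent at bad points}\le\varepsilon^{3/4},\qquad\int_{|x|\le L}\dot x^2\,dt\le\varepsilon^{-1/4}. \tag{28}$$

Take a transmitted line whose label satisfies (28). It is not closed, so (26) holds at each of its good points. Let $(t_-,t_+)$ be the maximal interval about $t=0$ on which $|x|<L$. For $t_-<t<t_+-\Delta$, put

$$\tilde x(t)=\frac1\Delta\int_t^{t+\Delta}x(t')\,dt' .$$

By (28), $x$ changes by at most $\Delta^{1/2}\varepsilon^{-1/8}=o(1)$ in time $\Delta$. Hence $\tilde x-x=o(1)$. Jensen's inequality gives $\int\dot{\tilde x}^2dt\le\varepsilon^{-1/4}$.

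At a good time, Result II shows that $(\tilde x,Y_c(\tilde x))$ lies in the same piece of $\Omega$ as the electron. Then (26) gives $|d\Theta_c(\tilde x)/dt-1|\le C\varepsilon$. At a bad time this quantity is at most $1+C|\dot{\tilde x}|$. By (28) and the Schwarz inequality, its integral over the bad times is at most $C\varepsilon^{1/4}$. Altogether,

$$|\Theta_c(x(t))-t|\le C\varepsilon|t|+C\varepsilon^{1/4}+o(1),\qquad t_-\le t\le t_+ .$$

Since $V\le1$, we have $|\Theta_c(\pm L)|\ge T+1$, and so $|t_\pm|>T$ for small $\varepsilon$. The inverse of $\Theta_c$ is Lipschitz, so the last bound controls $x(t)-X_c(t)$. Result II then controls $y(t)$. Letting $k\to\infty$ and afterwards $\varepsilon\to0$ proves Result III.

Several further points follow from the same calculations.

- The range $|x|=o(k)$, in which (13) gives convergence, cannot be extended. At fixed $\sigma>0$, that is, at $|x|$ of order $k$, Eq. (15) shows that $f(x,y+\tau|x|)\to\sum b_je^{ijy-i\sigma j^2}$ in $L^2$. Keep $\tau|x|$ fixed modulo $2\pi$, at the position of a corner. The evaluation leading to (14) then leaves a nonzero limiting error for every small $\sigma$.

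- When $\sigma$ is a multiple of $2\pi$, this limit is again $b$. The exact stream lines therefore return to the polygons within any distance $o(k)$ of each fixed multiple of $4\pi k\cos^3\theta$. This is the self-imaging known in multimode guides [11]. Bohm trajectories in the related Talbot effect were studied by Sanz and Miret-Artés [12].

- Setting $x=0$ and $y=\pi$ in (13) gives the transmission coefficient $a/\pi+O(k^{-1}\ln^3k)$, uniformly through the mode thresholds.

- The nodes of (18) are nondegenerate, so they persist in all but a vanishing fraction of the cells of an upstream single beam. This confirms the two vortices per cell found in [1]. Their limiting positions satisfy $\sin^2\alpha x=1/4$ at every angle, which corrects the estimate $1/|4\cos\theta|$ made there.

- Dividing the averaged current by the averaged density would give the upstream speed $1/3$. The true speed $1/\mu$ is larger, because part of the probability circulates in the traps. By (20) and (22), $\mu$ is symmetric about $\theta=\pi/4$, is smallest there, and tends to 3 as $\theta\to0$ or $\pi/2$.

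- Results I and II hold at every angle in $(0,\pi/2)$. Result III comes with no rate, and it leaves open the countably many limiting angles with rational $\tan^2\theta$. There the open orbits of (18) are periodic on the torus and the ergodic argument does not apply.

To sum up, the Bohm paths through a thin constriction converge to bouncing polygons which are mirror symmetric about the screen. The error at their corners is of exact order $k^{-1/2}$, and the pattern lasts over any distance $o(k)$. The motion has no such symmetry. At all but countably many angles, an inclined segment which the electron covers at the classical speed after the constriction takes $\mu(\theta)$ times as long before it, with $2.2<\mu<3$, even in the limit of zero wavelength.
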